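\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\tom}{\widetilde\omega}

\begin{document}

\title{Existence of the non-metricity tensor for randomly-distributed vacancies}
\author{Claude}
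\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupferman, Maor and Rosenthal proved that a body with Poisson-distributed point defects of density $u$ converges to a manifold with length element $\eta(u)|dx|$, where $\eta$ is continuous and monotone. The non-metricity tensor of the limit involves the derivative of $\eta$, whose existence was left as a hypothesis. We consider defects that collapse to points, and prove that in the plane $\eta$ is continuously differentiable, with negative derivative, at every positive subcritical density. Moreover, $-u\eta'(u)$ is the almost sure number of defect clusters per unit length on a long geodesic. This settles, for the planar model, the analogue of the geodesic length problem of Hammersley and Welsh. In higher dimensions we obtain the corresponding results outside a countable set of densities, and show that at an exceptional density the fluctuations of distances would have to be smaller than every power.
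\end{abstract}

\tableofcontents

\section{Introduction}

Continuum theories describe a solid with many point defects by a flat connection that fails to preserve the metric \cite{Kro81}. Kupferman, Maor and Rosenthal \cite{KMR} derived this description from a microscopic model, in which small balls are scattered according to a Poisson process of density $u(x)$ and lengths inside them are multiplied by a factor $\xi<1$. Their main theorem states that the resulting metric spaces converge to a conformally Euclidean manifold, in which lengths are multiplied by $\eta(u(x))$. The function $\eta$ is the time constant of a first passage percolation model.

The theorem asserts that $\eta$ is continuous, monotone and non-constant. The non-metricity tensor, however, is a derivative of the limit metric, and in \cite{KMR} it is computed under the assumption that $\eta\circ u$ is differentiable. This assumption is substantial. A corner of $\eta$ would be a first-order phase transition, at which two macroscopically different kinds of geodesics are equally good. For lattice models, excluding such corners is a problem that goes back to Hammersley and Welsh \cite{HW65}.

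In this paper we exclude them in the plane, for $\xi=0$, which is the case treated in the proofs of \cite{KMR}. We also identify the coefficient of the non-metricity tensor: it counts the defect clusters that a geodesic meets. Planarity is used only to obtain a polynomial lower bound on fluctuations, and the argument works in any dimension in which such a bound holds.

Section~\ref{sec:setting} contains the model, a discussion of earlier work and the precise statements. Section~\ref{sec:sketch} outlines the proof, which occupies Sections~\ref{sec:onesided}--\ref{sec:proof}.

\section{Setting and main results}\label{sec:setting}

\subsection{Overview of the results and discussion}

Throughout, $d\ge2$, $\xi=0$, and $\kappa_d$ is the volume of the unit ball. Let $D\subset\R^d$ be a compact $d$-dimensional manifold with corners, and let $u:D\to[0,u_*)$ be continuous, where $u_*$ is the percolation threshold. Place defects of radius $1/R$ at the points of a Poisson process of intensity $R^du$. By \cite[Theorem 2.2]{KMR}, the intrinsic distance on $D$ converges uniformly, in probability, to the distance induced by
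\[
g_{ij}=(\eta\circ u)^2\,\delta_{ij}.
\]
(We write a square because $\eta$ multiplies lengths.) Our result is roughly the following.
\begin{quote}\em
In the plane, $\eta$ is $C^1$ on $(0,u_*)$ and $\eta'\le-\pi\eta$. A long geodesic meets $-u\eta'(u)$ clusters of unit defects per unit Euclidean distance.
\end{quote}

\subsubsection{Non-metricity}

The limit connection is the Euclidean one, so its non-metricity tensor is $Q_{kij}=\partial_kg_{ij}$. Let $\mathfrak n(u)$ be the number of clusters met per unit Euclidean distance. We obtain
\begin{equation}\label{eq:Q}
Q_{kij}=2\,\frac{\eta'(u)}{\eta(u)}\,\partial_ku\;g_{ij}
=-\frac4d\,\frac{\mathfrak n(u)}{\eta(u)}\,\partial_k(\log u)\;g_{ij}.
\end{equation}
The ratio $\eta/\mathfrak n$ is the mean length of the gaps between consecutive clusters on a geodesic. Thus non-metricity is proportional to the logarithmic gradient of the density, divided by the mean free path of geodesics.

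\subsubsection{Open questions}

The natural complete statement is that $\eta$ is $C^1$ for all $d$ and all $\xi$. We fall short of it in two respects.
\begin{enumerate}
\item For $d\ge3$ we do not prove that the exceptional set of densities is empty. We reduce this to a polynomial lower bound on fluctuations. Such a bound is expected at least for $d=3$, but we know no proof.
\item We do not treat $\xi>0$. In that case two geodesics that pass through the same defect need not meet, whereas Section~\ref{sec:resampling} uses such meetings.
\end{enumerate}

\subsection{Probabilistic setting}

Under $\prob_u$, let $\omega\subset\R^d$ be a Poisson process of constant intensity $u$, and let $\calS=\bigcup_{z\in\omega}\overline{B(z,1)}$. The connected components of $\calS$ are the \emph{clusters}. The semi-distance $\dist(x,y)$ is the infimum, over paths from $x$ to $y$, of the Euclidean length spent outside $\calS$. We use the following result.

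\begin{theorem}[{\cite[Theorem 5.1 and Corollary 5.3]{KMR}}]\label{thm:KMR}
For $u\in(0,u_*)$ we have $\eta(u)\in(0,1]$. For every $\e>0$ there is $c>0$ such that, for large $R$,
\[
\prob_u\big(\exists x:\ |x|=R,\ |\dist(0,x)-\eta(u)R|>\e R\big)\le e^{-cR}.
\]
\end{theorem}

\subsubsection{Discussion of earlier work}

Gou\'er\'e and Th\'eret \cite{GT17,GT22} studied the positivity and continuity of the time constant for random radii. By scaling, their estimates imply that $\eta$ is locally Lipschitz on $(0,u_*)$. With Basdevant \cite{BGT} they showed that $1-\eta(u)$ is of order $u^{2/(d+1)}$ as $u\to0$. Lipschitz continuity for the chemical distance in continuum percolation is proved in \cite{DG}.

On the lattice, derivatives of the time constant under a shift of the weights describe the length of geodesics \cite{HW65,KRS}. Differentiability can fail when the weights have atoms \cite{SZ,KRS}. Laws of large numbers along geodesics are known for generic weight distributions \cite{Bates} and in exactly solvable last passage percolation \cite{MSZ}. We know of no such law at every value of the parameter in a planar model that is not solvable. Differentiability with respect to the \emph{direction} was proved for continuum models in \cite{BD}, and announced for planar Gamma weights in \cite{OpenAI}. That is a different question, and it is trivial in our isotropic model.

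Several ingredients of our proof are adapted from earlier work. The coarse-graining with disjoint occurrence is Kesten's \cite{Ke86}. The first-order expansion in Proposition~\ref{prop:onesided} is in the spirit of \cite{BD}. Lemma~\ref{lem:upper} follows \cite{Tal,Al97,HN}, and Lemma~\ref{lem:lower} follows \cite{NP,Ch19}. Estimates at the true fluctuation scale of isotropic models, including lower tail bounds, were introduced by Basu, Sidoravicius and Sly \cite{BSS}. Chaining and bootstrap arguments with exponential moments, close to those of Section~\ref{sec:scales}, appear in Armstrong and Bou-Rabee \cite{AB}. We prove the versions we need and use no result of these two papers. Finally, Section~\ref{sec:resampling} is a large-scale relative of the modification argument of van den Berg and Kesten \cite{vdBK}, and its conclusion resembles the rounding of first-order transitions by disorder \cite{AW}. The new step is to plant an unusually short geodesic and force two competing phases to share most of it.

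\subsection{Notation and definitions}

We write $x=(x_1,x_\perp)\in\R\times\R^{d-1}$.

\subsubsection{Rescaling}

In the proofs, $\omega$ has intensity $1$ under $\prob$, and the defects have \emph{diameter} $\rho\in(0,\rho_*)$, where $\rho_*=2u_*^{1/d}$. A dilation by $2/\rho$ gives the model above with $u=(\rho/2)^d$. The time constant is therefore
\begin{equation}\label{eq:scaling}
\mu(\rho)=\eta\big((\rho/2)^d\big).
\end{equation}
We fix an interval $I=[\rho_0,\rho_1]\subset(0,\rho_*)$ containing all the diameters under consideration.

\subsubsection{Chains}

A \emph{chain} $\pi$ is a polygonal line with arbitrary endpoints, whose intermediate \emph{vertices} are distinct points of $\omega$. If its steps have lengths $l_i$, its \emph{cost} and its number of \emph{long steps} are
\[
\len_\rho(\pi)=\sum_i(l_i-\rho)_+,\qquad N_\rho(\pi)=\#\{i:l_i>\rho\}.
\]
By convexity of $\rho\mapsto(l-\rho)_+$,
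\begin{equation}\label{eq:convex}
\len_{\rho'}(\pi)\le\len_\rho(\pi)-(\rho'-\rho)N_{\rho'}(\pi).
\end{equation}
Let $T(x,y)=T_\rho(x,y)$ be the least cost of a chain from $x$ to $y$, and put
\[
X(x,y)=T(x,y)-\mu(\rho)|x-y|,\qquad\text{so that}\qquad|X(x,y)|\le|x-y|.
\]
The following facts are elementary.
\begin{itemize}
\item $T\le\dist\le T+\rho$, and $T$ is $1$-Lipschitz in each argument.
\item Deleting a vertex raises the cost by at most $\rho$. In particular, $T(x,z)\le T(x,y)+T(y,z)+\rho$.
\item Cutting $\pi$ at points of the polygonal line produces \emph{portions}, which are chains with disjoint sets of vertices and total cost at most $\len_\rho(\pi)$. Each cut changes the total number of long steps by at most one. A cut at a vertex changes neither total. The portion from $a$ to $b$ is denoted by $\pi[a,b]$.
\end{itemize}

\emph{The $\rho$-geodesic} from $x$ to $y$ is the chain of least cost, with ties broken by the number of vertices and then lexicographically. It exists almost surely, since $T(0,z)\to\infty$ as $|z|\to\infty$. A chain is \emph{sparse} if non-consecutive vertices are more than $\rho_0$ apart. Geodesics are sparse. A sparse chain has at most $Ck^d$ vertices in any ball of radius $k\ge1$.

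The \emph{$k$-skeleton} of a chain is the sequence $z_0,\dots,z_m$, where $z_0$ is the initial point, $z_i$ is the first point after $z_{i-1}$ at distance $k$ from it, and $z_m$ is the final point. Its portions have diameter at most $2k$.

\subsubsection{Standard inequalities}

We use the Mecke formula \cite[Theorem 4.4]{LP} and three inequalities.
\begin{itemize}
\item \emph{Harris} \cite[Theorem 20.4]{LP}. Increasing square-integrable functions of $\omega$ are non-negatively correlated.
\item \emph{BK} \cite{vdB}, \cite[Theorem 2.3]{MR}. Let $A_1,\dots,A_m$ be increasing events that depend on a bounded region. The probability that $\omega$ has disjoint subsets $\omega_i\in A_i$ is at most $\prod_i\prob(A_i)$.
\item \emph{Talagrand} \cite[Theorem 4.1.1]{Tal}. Let $A,B$ be events in a finite product of probability spaces. Suppose that each point of $B$ has a set of at most $m$ coordinates, in at least $r$ of which it differs from any given point of $A$. Then $P(A)P(B)\le e^{-r^2/4m}$.
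\end{itemize}

\subsubsection{Remark about constants}

The letters $C,c$ denote positive constants that may change from line to line. They may depend on $d$ and $I$, and from Section~\ref{sec:scales} on also on $\rho$ and on the exponent $\alpha$ in \eqref{eq:H}. In Section~\ref{sec:onesided}, the rate in a bound $e^{-cR}$ may also depend on $\rho$ and $\e$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\xi=0$.
\begin{enumerate}
\item One-sided derivatives: at every $u\in(0,u_*)$ the right and left derivatives of $\eta$ exist, are locally bounded, and satisfy
\[
\eta'_+(u)\le\eta'_-(u)\le-\kappa_d\,\eta(u)<0.
\]
The set $\calE=\{u:\eta'_+(u)\ne\eta'_-(u)\}$ is at most countable, and $\eta'_\pm$ are continuous at every $u\notin\calE$.
\item Differentiability in the plane: if $d=2$, then $\calE=\emptyset$, so that $\eta\in C^1((0,u_*))$.
\item Higher dimensions: if $u\in\calE$, then for every $\alpha>0$,
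\[
\Exp_u\big|\dist(0,x)-\eta(u)|x|\big|=o(|x|^\alpha)\qquad\text{as }|x|\to\infty.
\]
\item Law of large numbers: let $u\in(0,u_*)\setminus\calE$. Then $\prob_u$-almost surely, uniformly over all paths $\gamma$ that attain $\dist(0,x)$,
\[
\lim_{|x|\to\infty}\frac{\#\{\text{clusters met by }\gamma\}}{|x|}=\mathfrak n(u):=-\frac d2\,u\,\eta'(u).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Q}
Let $u:D\to(0,u_*)$ be of class $C^1$. If $d=2$, then the limit metric is $C^1$, its non-metricity tensor is given everywhere by \eqref{eq:Q}, and this tensor vanishes exactly at the critical points of $u$. If $d\ge3$, then the tensor vanishes at the critical points of $u$, and at almost every other point it exists, is non-zero and is given by \eqref{eq:Q}.
\end{corollary}

\noindent\textbf{Comments:}
\begin{enumerate}
\item Part 2 does not extend to $u=0$, where $\eta$ has infinite slope by \cite{BGT}.
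\item Part 1 says in particular that $e^{\kappa_du}\eta(u)$ is non-increasing. This refines the bound $\eta(u)\le e^{-\kappa_du}$ of \cite{KMR}.
\end{enumerate}

\section{Sketch of the proof}\label{sec:sketch}

\paragraph{Section~\ref{sec:onesided}:}
We show that $-\mu$ has left and right derivatives $\nu_-\le\nu_+$ at $\rho$, and that almost optimal chains have between $\nu_-$ and $\nu_+$ long steps per unit length. The task is to prove that $\nu_-=\nu_+$.

\paragraph{Section~\ref{sec:scales}:}
The true size of the fluctuations of $X$ is unknown, but in the plane it is at least polynomial along a sequence of scales. This lets us select scales $\ell$ around which it is controlled by power laws. Write $\sigma$ for its value at scale $\ell$. We prove estimates at precision $\sigma$, without logarithmic losses.

\paragraph{Section~\ref{sec:short}:}
We show that $X\le-c\sigma$ with probability bounded away from zero. We then tilt the measure so that a geodesic $\gamma$ of length $L\approx M\ell$ saves an amount of order $M\sigma$. Ordinary fluctuations at that length are only of order $M^{3/4}\sigma$. No pair of nearby points at distance at most $2L/3$ achieves nearly the same saving. The $L^2$ norm of the tilt is bounded independently of $\ell$.

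\paragraph{Section~\ref{sec:resampling}:}
A very long geodesic for a diameter slightly above $\rho$ has $\nu_+$ long steps per unit length almost everywhere along it. For a diameter slightly below $\rho$ it has $\nu_-$. We resample a slab crossed by such a geodesic and plant $\gamma$ there. The passage time drops by much more than ordinary resampling permits. Given $\gamma$, the rest of the slab is no more favorable than a fresh Poisson process, so the new geodesic must use two thirds of $\gamma$. Hence two thirds of $\gamma$ have rate $\nu_+$, and two thirds have rate $\nu_-$.

\paragraph{Section~\ref{sec:proof}:}
We deduce that $\nu_+=\nu_-$ and collect the results.

\section{One-sided derivatives and near-geodesics}\label{sec:onesided}

In this section we relate the derivatives of $\mu$ to the number of long steps. Theorem~\ref{thm:KMR} and a union bound over pairs of integer points give, for every $\e>0$ and large $R$,
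\begin{equation}\label{eq:LD}
\prob\big(\exists a,b\in B(0,R):\ |X(a,b)|>\e R\big)\le e^{-cR}.
\end{equation}
If $z$ lies on the geodesic from $a$ to $b$, then $T(a,b)\ge T(a,z)+T(z,b)$. Consequently,
\begin{equation}\label{eq:conf}
\prob\left(\begin{array}{c}\text{for all $a,b\in B(0,R)$, the geodesic from $a$ to $b$}\\ \text{stays within distance $\e R$ of $[a,b]$}\end{array}\right)\ge1-e^{-cR}.
\end{equation}
Let $T^\loc(a,b)\ge T(a,b)$ be the least cost of a chain with vertices in $B(a,2|a-b|)$. By \eqref{eq:conf},
\begin{equation}\label{eq:loc}
\prob\big(T^\loc(a,b)\ne T(a,b)\big)\le Ce^{-c|a-b|}.
\end{equation}

\subsection{Counting steps}

\begin{lemma}\label{lem:rare}
Let $k\ge1$, and let $\calB$ be a translation invariant family of polygonal lines of diameter at most $2k$. Suppose that, with probability at least $1-p$, no chain starting in $[0,1]^d$ belongs to $\calB$. Then, for $\theta\in(0,1)$, the probability that some chain starting at $0$ can be cut into $m$ portions of diameter at most $2k$, at least $\theta m$ of which belong to $\calB$, is at most $(Ck^dp^\theta)^m$.
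\end{lemma}

\begin{proof}
There are at most $(Ck^d)^m$ choices for the unit cubes that contain the cut points, and $2^m$ choices for the indices of the portions in $\calB$. For each choice, apply the BK inequality.
\end{proof}

The lemma also covers cuttings into fewer than $m$ portions, since trivial portions can be added.

\begin{lemma}\label{lem:steps}
There is $k_0$ such that, for large $R$, each of the following statements holds with probability at least $1-e^{-cR}$, simultaneously for all sparse chains $\pi$ that start at $0$ and have $\len_{\rho_1}(\pi)\le2R$.
\begin{enumerate}
\item Given $k\in[k_0,R]$, the $k$-skeleton of $\pi$ has at most $CR/k$ portions. Here $c$ does not depend on $k$.
\item The chain $\pi$ has at most $CR$ steps.
\item Given $\e>0$ and $\rho\in I$, at most $\e R$ steps of $\pi$ have length in $[\rho-h,\rho+h]$, where $h=h(\e,I)>0$.
\end{enumerate}
\end{lemma}

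\begin{proof}
Let $\calB$ consist of the lines of diameter at most $2k$ with endpoints at distance $k$ and $\len_{\rho_1}\le\mu(\rho_1)k/2$. By \eqref{eq:LD} we may take $p=e^{-ck}$. Put $m=\lceil10R/(\mu(\rho_1)k)\rceil$. If the skeleton has more than $m$ portions, then at least half of the first $m$ belong to $\calB$. For large $k$, Lemma~\ref{lem:rare} bounds the probability of this by $e^{-ckm}$, which proves Part 1. Part 2 follows by taking $k=k_0$ and using sparseness.

For Part 3, fix $k\ge k_0$. Let $\calB$ consist of the lines of diameter at most $2k$ with two consecutive vertices at a distance in $[\rho-h,\rho+h]$. Then $p\le Ck^dh$. If $h$ is small, Lemma~\ref{lem:rare} shows that at most $k^{-d}m$ portions belong to $\calB$, except with probability $e^{-m}$. These portions contain at most $Cm$ steps. Moreover, at most $2m$ steps of $\pi$ fail to join two vertices of one portion. The total is at most $CR/k$, and we choose $k$ large.
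\end{proof}

\subsection{One-sided derivatives}

\begin{proposition}\label{prop:onesided}
The function $-\mu$ has locally bounded left and right derivatives $0\le\nu_-(\rho)\le\nu_+(\rho)$ on $(0,\rho_*)$. They agree outside a countable set. Both $\nu_-(\rho')$ and $\nu_+(\rho')$ tend to $\nu_+(\rho)$ as $\rho'\downarrow\rho$, and to $\nu_-(\rho)$ as $\rho'\uparrow\rho$.
\end{proposition}

\begin{proof}
Let $\gamma$ be the $\rho$-geodesic from $0$ to $Re_1$. Let $\nu(\rho)$ be a limit point, as $R\to\infty$, of the median of $N_\rho(\gamma)/R$. By Lemma~\ref{lem:steps}, $0\le\nu\le C$ on $I$. Apply \eqref{eq:convex} to $\gamma$, and use Lemma~\ref{lem:steps}(3) to replace $N_{\rho'}$ by $N_\rho$. This gives a function $\varpi$, with $\varpi(h)\to0$ as $h\to0$, such that on $I$,
\[
\mu(\rho')\le\mu(\rho)-\nu(\rho)(\rho'-\rho)+\varpi(|\rho'-\rho|)\,|\rho'-\rho|.
\]
Using this also with $\rho$ and $\rho'$ interchanged, we get, for $\rho<\rho'$,
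\begin{equation}\label{eq:quotient}
\nu(\rho)-\varpi(\rho'-\rho)\le\frac{\mu(\rho)-\mu(\rho')}{\rho'-\rho}\le\nu(\rho')+\varpi(\rho'-\rho).
\end{equation}
In particular, $\nu(\rho')\ge\nu(\rho'')-2\varpi(\rho'-\rho'')$ for $\rho<\rho''<\rho'$. Letting $\rho''\downarrow\rho$ and then $\rho'\downarrow\rho$ shows that $\nu$ has a right limit $\nu_+(\rho)$. Similarly it has a left limit $\nu_-(\rho)$, and $\nu_-\le\nu\le\nu_+$. A function with one-sided limits everywhere has at most countably many discontinuities, and its one-sided limits have the stated continuity. By \eqref{eq:quotient}, $\mu$ is locally Lipschitz and $\nu_\pm$ are the one-sided derivatives of $-\mu$.
\end{proof}

From now on we fix $\rho$ in the interior of $I$, and write $\mu=\mu(\rho)$ and $\nu_\pm=\nu_\pm(\rho)$.

\subsection{Regularity of near-geodesics}

\begin{definition}
Fix a unit vector $v$, a diameter $\rho'$ and a closed interval $J\subset[0,C]$. A chain $\pi$ is \emph{$(r,J)$-regular} if, whenever $a$ precedes $b$ on $\pi$,
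\[
|b-a|\le v\cdot(b-a)+r\qquad\text{and}\qquad\min_{\nu\in J}\big|N_{\rho'}(\pi[a,b])-\nu|b-a|\big|\le r.
\]
The \emph{error} of the portion $\pi_i=\pi[z_{i-1},z_i]$ of the $k$-skeleton is
\[
1+\big(k-v\cdot(z_i-z_{i-1})\big)+\min_{\nu\in J}|N_{\rho'}(\pi_i)-\nu k|.
\]
\end{definition}

We will use the following observation, valid for $r\ge k^d$:
\begin{equation}\label{eq:obs}
\begin{array}{c}\text{if consecutive portions of a sparse chain have total error at most $r$,}\\ \text{then their union is $(Cr,J)$-regular.}\end{array}
\end{equation}
Indeed, suppose that $\pi[a,b]$ consists of $m'$ whole portions and two partial ones. Then
\[
m'k-r-4k\le v\cdot(b-a)\le|b-a|\le m'k+4k.
\]
Its number of long steps differs from the sum over the whole portions by at most $m'+Ck^d$, and $m'\le r$.

\begin{proposition}\label{prop:near}
For every $\e>0$ there are $\delta,c>0$ and $k$ such that, for large $R$, the following holds with probability at least $1-e^{-cR}$. Let $|v|=1$ and $|\rho'-\rho|\le\delta$, and let $\pi$ be a sparse chain from $0$ to $Rv$ with $\len_\rho(\pi)\le(\mu+\delta)R$. Then the total error of its $k$-skeleton, for $J=[\nu_-,\nu_+]$, is at most $\e R$. In particular, $\pi$ is $(C\e R,[\nu_-,\nu_+])$-regular.
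\end{proposition}

\begin{proof}
It suffices to obtain the bound $C\e R$, for $\e<1$. Choose $h<1$ so small that Lemma~\ref{lem:steps}(3) applies and $|\mu(\rho\pm h)-\mu\pm\nu_\pm h|\le\e h$. Put $\delta=\e h$ and
\[
g_i=\max_{r\in\{\rho-h,\rho,\rho+h\}}\big(\mu(r)k-\len_r(\pi_i)\big)_+\le k.
\]
Take $k\ge1/\e$ large. By Lemma~\ref{lem:steps}(1), there are $m\le CR/k$ portions. By \eqref{eq:LD} and Lemma~\ref{lem:rare} with $\theta=\delta$, at most $C\delta R/k$ of them have $g_i>\delta k$. Hence $\sum_ig_i\le C\delta R$. Since $mk\ge R$ and $\sum_i\len_\rho(\pi_i)\le(\mu+\delta)R$, it follows that
\[
\sum_i\big(k-v\cdot(z_i-z_{i-1})\big)=mk-R\le C\delta R,\qquad\sum_i\big(\len_\rho(\pi_i)-\mu k\big)_+\le C\delta R.
\]
By \eqref{eq:convex},
\[
\mu(\rho\pm h)k-g_i\le\len_\rho(\pi_i)\mp hN_{\rho\pm h}(\pi_i),
\]
and therefore
\[
\pm\big(N_{\rho\pm h}(\pi_i)-\nu_\pm k\big)\le\e k+\frac{g_i+(\len_\rho(\pi_i)-\mu k)_+}{h}.
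\]
The right-hand sides sum to at most $C\e R$. Finally, Lemma~\ref{lem:steps}(3) gives $\sum_i|N_{\rho'}(\pi_i)-N_{\rho\pm h}(\pi_i)|\le\e R+2m$.
\end{proof}

\section{Fluctuations at good scales}\label{sec:scales}

In this section we select the scales at which the rest of the proof takes place, and establish uniform estimates there. Define
\[
\|Z\|=\inf\{s>0:\Exp e^{|Z|/s}\le2\},\qquad s(L)=\sup_{|x|\le L}\|X(0,x)\|.
\]
The function $s$ is non-decreasing, and $s(L)\le2L$.

\subsection{Polynomial bounds and the choice of scales}

\begin{lemma}\label{lem:upper}
$s(L)\le CL^{2/3}$.
\end{lemma}

\begin{proof}
Let $L$ be large, and regard $f=T^\loc(0,Le_1)$ as a function of the configurations in finitely many unit cubes. Let $E$ be the event that a sparse chain attaining $f$ has at most $CL$ vertices. By Lemma~\ref{lem:steps}, $\prob(E^c)\le e^{-cL}$. To raise $f$ by $r$ one must delete at least $r/\rho$ vertices of this chain, and hence alter at least $cr$ of the cubes that contain them. Talagrand's inequality gives, for every $b$,
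\[
\prob(f\ge b+r)\,\prob(E\cap\{f\le b\})\le e^{-cr^2/L}.
\]
Put $e(L)=\Exp T(0,Le_1)$. Together with \eqref{eq:loc} and $0\le T\le L$, this yields $\|T(0,Le_1)-e(L)\|\le C\sqrt L$.

Subadditivity gives $e(L)\ge\mu L-\rho$. In the other direction,
\[
T(0,2Le_1)\ge\min_{|z|=L}T(0,z)+\min_{|z-2Le_1|=L}T(z,2Le_1).
\]
By isotropy and a union bound over a unit net of the sphere, each minimum has mean at least $e(L)-C\sqrt L\log L$. Hence $e(L)/L\le e(2L)/(2L)+CL^{-1/3}$. Iterating gives $e(L)\le\mu L+CL^{2/3}$.
\end{proof}

The next lemma is the only place where planarity is used.

\begin{lemma}\label{lem:lower}
If $d=2$, then $s(L)>L^{1/6}$ for arbitrarily large $L$.
\end{lemma}

\begin{proof}
Suppose not. By a union bound, with probability tending to one, $|X(a,b)|\le CL^{1/6}\log L$ for all $a,b\in B(0,3L)$. On this event the geodesic from $0$ to $Le_1$ has cost at least $\mu L/2$. It also stays within distance $L^{3/5}$ of the segment, since a larger deviation increases the Euclidean length by $cL^{1/5}$.

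Let $V$ be the $2L^{3/5}$-neighborhood of the segment. Add an independent Poisson process of intensity $\theta=|V|^{-1/2}\ge cL^{-4/5}$ in $V$. On the above event, each point of the geodesic is covered by a new ball with conditional probability at least $c\theta$. The mean of $X(0,Le_1)$ therefore decreases by at least $c\theta L-\rho\ge cL^{1/5}-\rho$.

On the other hand, the density of the new law with respect to $\prob$ has second moment $e^{\theta^2|V|}=e$. By the Cauchy--Schwarz inequality, $|X(0,Le_1)|$ has mean at most $CL^{1/6}$ under both laws. This is a contradiction.
\end{proof}

Until the end of Section~\ref{sec:resampling}, the dimension is arbitrary and we assume that
\begin{equation}\label{eq:H}
\limsup_{L\to\infty}\frac{s(L)}{L^\alpha}=\infty\qquad\text{for some }\alpha\in(0,2/3).
\end{equation}
Put $\phi(t)=\max\{t^\alpha,t^{3/4}\}$.

\begin{lemma}\label{lem:good}
There is a sequence of scales $\ell\to\infty$ such that $\sigma=s(\ell)$ satisfies $\sigma\ge\ell^\alpha$, and $s(t\ell)\le2\phi(t)\sigma$ for all $t>0$.
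\end{lemma}

\begin{proof}
Consider only scales in $2^\Z$. By \eqref{eq:H} and $s(L)\le2L$, there are arbitrarily large $\ell_0$ with $s(\ell_0)/\ell_0^\alpha\ge\max\{1,s(L)/L^\alpha\}$ for all $L\le\ell_0$. By Lemma~\ref{lem:upper}, some $\ell\ge\ell_0$ maximizes $s(L)/L^{3/4}$ over $L\ge\ell_0$. Then $s(L)\le\phi(L/\ell)\sigma$ for $L\ge\ell_0$. In particular $s(\ell_0)/\ell_0^\alpha\le\sigma/\ell^\alpha$, which gives $\sigma\ge\ell^\alpha$ and the same bound for $L\le\ell_0$. Other scales are covered by monotonicity.
\end{proof}

From now on $\ell$ belongs to this sequence. The phrase ``for large $\ell$'' allows a threshold that depends on the parameters declared fixed, but the constants $C,c$ do not depend on those parameters. For $t>0$, define
\[
\sigma_t=\phi(t)\sigma,\qquad W_t=\sqrt{t\ell\sigma_t},\qquad W=W_1.
\]
A transversal displacement $W_t$ over a distance $t\ell$ increases length by an amount of order $\sigma_t$. For $\theta\le1$ we have $\sigma_{\theta t}\le\theta^\alpha\sigma_t$ and $\theta W_t\le W_{\theta t}\le W_t$. We also use the grids and cylinders
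\[
\calG_t=t\ell\,\Z\times W_t\,\Z^{d-1},\qquad\calC_t(A)=\{|x_1|\le At\ell,\ |x_\perp|\le AW_t\}.
\]

\subsection{Uniformity in the endpoints}

Call a pair $(a,b)$ \emph{flat} if $|a_\perp-b_\perp|\le|a_1-b_1|$. For fixed $t$ and $A$ and large $\ell$, every pair in $\calC_t(A)$ with $|a-b|\ge10t\ell$ is flat, because $W_t=O(\ell^{5/6})$.

\begin{lemma}\label{lem:chain}
Fix $t>0$. For large $\ell$ and every $A\ge2$, there is a random variable $\Sigma_t(A)\ge0$ with
\begin{equation}\label{eq:Sigma}
\Exp\exp\big(c\,\Sigma_t(A)/\sigma_t\big)\le A^C,
\end{equation}
such that the following holds for all $a,b\in\calC_t(A)$.
\begin{enumerate}
\item If $|a-b|\le10t\ell$, then $|X(a,b)|\le\Sigma_t(A)$.
\item If $|a-b|\ge10t\ell$ and $(a,b)$ is flat, then there are $p,q\in\calG_t\cap\calC_t(CA)$ with $|p-q|\le|a-b|+Ct\ell$ and $X(p,q)\le X(a,b)+\Sigma_t(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
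Let $t_j=2^{-j}t$, and let $j_*$ be the last index with $t_j\ell\ge1$. For $0\le j\le j_*$, let $\Xi_j$ be the maximum of $|X(p,q)|$ over
\[
p,q\in(\calG_{t_j}\cup\calG_{t_{j+1}})\cap\calC_t(C_1A),\qquad|p-q|\le C_1(t_j\ell+W_{t_j}),
\]
where $C_1=C_1(d)$ is large. There are at most $(2^jA)^C$ such pairs, and each has $\|X(p,q)\|\le C\sigma_{t_j}$. This follows from Lemma~\ref{lem:good} if $W_{t_j}\le t_j\ell$, and from $|p-q|\le C\sigma_{t_j}$ otherwise. Since $\sum_j(1+j)\sigma_{t_j}\le C\sigma_t$, H\"older's inequality shows that $\Sigma'=\sigma_t+\sum_j\Xi_j$ satisfies \eqref{eq:Sigma}. For large $\ell$ we also have $j_*\rho+W_{t_{j_*}}\le\sigma_t$.

\emph{Flat pairs.} We may assume that $b_1-a_1\ge10$, since shorter pairs are trivial. Let $i\ge0$ be the least index with $5t_i\ell\le b_1-a_1$, and let $\Lambda$ be the line through $a$ and $b$, with unit direction $v$. For $i\le j\le j_*$, take the points of $\Lambda$ whose first coordinates lie in $t_j\ell\Z$ and in $a_1\pm[t_j\ell,2t_j\ell)$. Round their other coordinates to obtain $a^{j,\pm}\in\calG_{t_j}$. Define $b^{j,\pm}$ in the same way. All these points lie in $\calC_t(C_1A)$. Consider the two polygonal lines
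\begin{gather*}
a,\ a^{j_*,+},\ \dots,\ a^{i,+},\ b^{i,-},\ \dots,\ b^{j_*,-},\ b,\\
a^{i,-},\ \dots,\ a^{j_*,-},\ a,\ b,\ b^{j_*,+},\ \dots,\ b^{i,+}.
\end{gather*}
Before rounding, their points are ordered along $\Lambda$, and a step between levels $j$ and $j+1$ has length at least $t_{j+1}\ell$. Rounding moves a point of level $j$ by at most $CW_{t_j}$. Apply the inequality
\[
|rv+\zeta|\le r+v\cdot\zeta+|\zeta|^2/(2r)
\]
to each step. The terms $v\cdot\zeta$ telescope. Hence the length of each line exceeds the distance between its endpoints by at most $C\sum_j\sigma_{t_j}\le C\sigma_t$.

The triangle inequality along the second line now gives
\[
X(a^{i,-},b^{i,+})\le X(a,b)+C\Sigma'.
\]
If $|a-b|\ge10t\ell$, then $i=0$, and this is Part 2. If $|a-b|\le10t\ell$, then $b_1-a_1\le10t_i\ell$. The left-hand side is then at least $-\Xi_i$, and the first line gives $X(a,b)\le C\Sigma'$. This is Part 1 for flat pairs.

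\emph{Other pairs.} These satisfy $|a-b|\le\min\{10t\ell,3AW_t\}$. Rounding to $\Z^d$ reduces the problem to a maximum $\Sigma''$ of at most $(A\ell)^C$ variables, each of norm at most $C\sigma_t$. If $A\ge\ell^{1/12}$, this gives \eqref{eq:Sigma}. Otherwise $|a-b|=O(\ell^{11/12})$, so each norm is at most $\sigma_t/\log\ell$ by Lemma~\ref{lem:good}, and Jensen's inequality gives $\Exp e^{\Sigma''/\sigma_t}\le C$. We take $\Sigma_t(A)=C\Sigma'+\Sigma''$.
\end{proof}

\subsection{Sums along a chain}

For a chain $\pi$ from $a$ to $b$, put
\[
Y(\pi)=\len_\rho(\pi)-\mu(b_1-a_1),\qquad V_t(\pi)=\frac{\mu|b_\perp-a_\perp|^2}{4t\ell}.
\]
Cutting a chain does not increase the total of $Y$. Moreover,
\begin{equation}\label{eq:curv}
Y(\pi)-X(a,b)\ge\mu\big(|b-a|-(b_1-a_1)\big)\ge\frac{\mu|b_\perp-a_\perp|^2}{2|b-a|}.
\end{equation}

\begin{lemma}\label{lem:sums}
Fix $t>0$. For large $\ell$, all $m\ge1$ and all $r\ge0$, the following holds with probability at least $1-C^me^{-cr}$. Every chain $\pi$ that starts at $0$, and every cutting of it into at most $m$ portions $\pi_i$ of diameter at most $t\ell$, satisfy
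\[
\sum_i\big(V_t(\pi_i)+|Y(\pi_i)|\big)\le3Y(\pi)+r\sigma_t.
\]
\end{lemma}

\begin{proof}
Put $F=V_t+|Y|-3Y$. It suffices to show that $\sum_iF(\pi_i)\le r\sigma_t$. For a chain of diameter at most $t\ell$, \eqref{eq:curv} gives $Y\ge2V_t-|X(a,b)|$, and hence $F\le4|X(a,b)|-V_t$.

For two cells $B,B'$ of $\calG_t$, let $F_{BB'}$ be the supremum of $F$ over such chains from $B$ to $B'$. This is an increasing function of $\omega$ in a bounded region. Given $B$, only three longitudinal offsets of $B'$ are possible. If the transversal offset is $j\in\Z^{d-1}$ cells, then up to a translation,
\[
F_{BB'}\le4\Sigma_t\big(C(1+|j|)\big)-c|j|^2\sigma_t+C\sigma_t.
\]
By \eqref{eq:Sigma}, $\sum_{B'}\Exp e^{cF_{BB'}/\sigma_t}\le C$.

If $\sum_iF(\pi_i)>r\sigma_t$, then there are cells $B_0\ni0,B_1,\dots,B_m$ and integers $n_i$ with $\sum_in_i\ge r-m$, such that the events $\{F_{B_{i-1}B_i}\ge n_i\sigma_t\}$ occur disjointly. By the BK inequality, this has probability at most
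\[
e^{-c(r-m)}\Big(\sum_{B'}\sum_{n\in\Z}e^{cn}\,\prob(F_{BB'}\ge n\sigma_t)\Big)^m\le C^me^{-cr}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:moments}
Fix $\tau\ge1$. For large $\ell$ and all $0\le L\le\tau\ell$, the following holds.
\begin{enumerate}
\item For fixed $\lambda\ge1$, $\Exp e^{\lambda|X(0,Le_1)|/\sigma}\le e^{C_\lambda\tau}$, where $C_\lambda$ does not depend on $\tau$.
\item For fixed $K\ge C$, the geodesic from $0$ to $Le_1$ lies in $\{|x_\perp|\le K\tau W\}$ with probability at least $1-e^{-cK^2\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=X(0,Le_1)$, and let $t\le1$. By Lemma~\ref{lem:steps}(1), outside an event of probability $e^{-c\ell}$, the $(t\ell/2)$-skeleton of the geodesic has $m\le C\tau/t$ portions. Lemma~\ref{lem:sums} then gives
\[
\prob(3X<-r\sigma_t)\le C^me^{-cr}+e^{-c\ell}.
\]
Choose $t=t(\lambda)$ so that $\lambda\phi(t)$ is small. Since $|X|\le\tau\ell$ and $\sigma\to\infty$, we obtain $\Exp e^{-\lambda X/\sigma}\le C^m$.

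For the other tail, divide the segment into $m=\lceil\tau/t\rceil$ equal pieces. Then $X\le\sum_iX_i^\loc+m\rho$, where $X^\loc_i$ is defined from $T^\loc$ on the $i$th piece. If $8\lambda\phi(t)\le1$, then Lemma~\ref{lem:good} and \eqref{eq:loc} give $\Exp e^{4\lambda X_i^\loc/\sigma}\le C$. The variables in each residue class of $i$ modulo $4$ are independent, so H\"older's inequality gives $\Exp e^{\lambda X/\sigma}\le C^m$. This proves Part 1.

For Part 2, cut the geodesic at its $(\ell/2)$-skeleton and at one further arbitrary point $z$. By Lemma~\ref{lem:sums} and Part 1, for fixed $r\ge C\tau$ we have $\sum_iV_1(\pi_i)\le4r\sigma$ for every $z$, with probability at least $1-e^{-cr}$. By the Cauchy--Schwarz inequality, $|z_\perp|\le C\sqrt{\tau r}\,W$. Take $r=cK^2\tau$.
\end{proof}

Finally, we need connections that stay inside a slab. Let $T^\circ(x,y)$ be the least cost of a chain with vertices in the open double cone with apexes $x$ and $y$, axis $[x,y]$ and half-angle $\pi/6$.

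\begin{lemma}\label{lem:cone}
Fix $t>0$. For large $\ell$ and $|x-y|\le t\ell$,
\[
\Exp\big(T^\circ(x,y)-\mu|x-y|\big)_+\le C\sigma_t.
\]
\end{lemma}

\begin{proof}
Apart from two end pieces of bounded length, divide $[x,y]$ into pieces $[a,b]$ whose lengths are a small fixed multiple of their distance from $\{x,y\}$. Then $B(a,2|a-b|)$ lies in the double cone, and each dyadic range of lengths contains boundedly many pieces. By \eqref{eq:loc}, a piece of length $l$ contributes at most $Cs(l)+C$. By Lemma~\ref{lem:good}, the total is at most $C\sigma_t+C\log\ell$.
\end{proof}

\section{Unusually short geodesics}\label{sec:short}

In this section we construct the geodesic that will be planted. The first step is to show that costs fall below their asymptotic value by an amount of order $\sigma$.

\begin{proposition}\label{prop:gain}
There is $c>0$ such that, for infinitely many of the scales $\ell$, some $l\in[c\ell,\ell/c]$ satisfies $\prob(X(0,le_1)\le-c\sigma)\ge c$.
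\end{proposition}

\begin{proof}
By Lemma~\ref{lem:good}, if $\prob(|X(0,x)|\ge c\sigma)\ge c$, then $|x|\ge c'\ell$. So if the proposition fails, then
\[
\sup_{|x|\le\tau\ell}\prob(X(0,x)\le-\e\sigma)\to0\qquad\text{for all }\tau,\e>0.
\]
Apply Lemma~\ref{lem:chain} to $\calC_1(A)\subset\calC_t(A/t)$. The number of grid pairs is bounded as $\ell\to\infty$, and $\phi(t)\log(A/t)\to0$ as $t\to0$. Hence, for every fixed $A$,
\begin{equation}\label{eq:nogain}
\frac1\sigma\sup_{a,b\in\calC_1(A)}\big(-X(a,b)\big)\to0\qquad\text{in probability.}
\end{equation}

By the definition of $\sigma$, some $l\le\ell$ has $\Exp e^{2|X(0,le_1)|/\sigma}>2$. Lemma~\ref{lem:moments}(1) with $\lambda=4$ and the Cauchy--Schwarz inequality give $\prob(|X(0,le_1)|\ge\sigma/4)\ge c$. Therefore $l\ge c\ell$, and for large $\ell$,
\begin{equation}\label{eq:loss}
\prob\big(X(0,le_1)\ge\sigma/4\big)\ge c.
\end{equation}
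We now show that \eqref{eq:nogain} forces a long geodesic to be so straight that it cannot avoid the losses \eqref{eq:loss}.

Fix a large integer $M$, and put $k=\lceil\log^2M\rceil$ and $t=M^{-1/10}$. Let $\gamma$ be the geodesic from $0$ to $Mle_1$. By \eqref{eq:conf}, \eqref{eq:nogain} and Lemmas~\ref{lem:good}, \ref{lem:chain} and \ref{lem:moments}, the following hold together with probability at least $1/2$, for large $\ell$:
\begin{itemize}
\item $\gamma\subset\calC_1(CM)$ and $Y(\gamma)\le CM^{3/4}\sigma$;
\item $X(a,b)\ge-\sigma/M$ for all $a,b\in\calC_1(CM)$;
\item $\Sigma:=\Sigma_t(CM/t)\le C\sigma_t\log M$.
\end{itemize}
On this event every portion of $\gamma$ has $Y\ge-\sigma/M$. Cut $\gamma$ at its first visits to the hyperplanes $x_1\in kl\,\mathbb N$. One of the $\lfloor M/k\rfloor$ full portions, say $\pi$, has $Y(\pi)\le CkM^{-1/4}\sigma$. Every portion of $\pi$ satisfies a bound of the same form. If $z$ is the initial point of $\pi$, then \eqref{eq:curv} shows that all $z'\in\pi$ satisfy
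\[
|z'_\perp-z_\perp|\le CkM^{-1/8}W\le tW\le W_t.
\]

Let $w\in W_t\Z^{d-1}$ be nearest to $z_\perp$, and put $p^i=(z_1+il,w)$. For $0\le i<k$, let $a$ and $b$ be the first points of $\pi$ with first coordinates $p^i_1+t\ell$ and $p^{i+1}_1-t\ell$. Joining $p^i$ to $a$ and $b$ to $p^{i+1}$, we obtain, for large $M$,
\[
X(p^i,p^{i+1})\le Y(\pi[a,b])+2\Sigma+C\sigma_t<\sigma/4\qquad(0\le i<k).
\]
For a deterministic choice of $(z_1,w)$, these $k$ inequalities hold with probability at most $(1-c)^{k/4}+o(1)$ as $\ell\to\infty$. This follows from \eqref{eq:loss}, after replacing $T$ by $T^\loc$ and keeping every fourth index. There are at most $M^C$ choices. Since $M^C(1-c)^{k/4}\to0$, we have a contradiction.
\end{proof}

We restrict $\ell$ to the subsequence provided by Proposition~\ref{prop:gain}. Given $L$ and $\lambda$, let $\gamma$ be the $\rho$-geodesic from $0$ to $Le_1$. Let $\prob^\lambda$ be the probability measure whose density with respect to $\prob$ is proportional to
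\[
\exp\big(-\lambda X(0,Le_1)/\sigma\big).
\]

\begin{proposition}\label{prop:tilt}
There are constants $\lambda,K,c_0>0$ with the following property. For every large $M$ and all large $\ell$ (depending on $M$), there is $L\in[cM\ell,M\ell]$ for which, with
\[
\Delta=c_0M\sigma,\qquad\calR=\{-L/10\le x_1\le11L/10,\ |x_\perp|\le KMW\},
\]
the following statements hold.
\begin{enumerate}
\item $\prob^\lambda(E)\le e^{CM}\prob(E)^{1/2}$ for every event $E$.
\item With $\prob^\lambda$-probability at least $1-e^{-cM}$, we have $\gamma\subset\calR$ and
\begin{equation}\label{eq:spread}
X(0,Le_1)\le X(a,b)-\Delta\qquad\text{for all }a,b\in\calR\text{ with }|a-b|\le2L/3.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Psi(r)=\log\Exp e^{-\lambda X(0,re_1)/\sigma}$, a continuous function of $r$. By Proposition~\ref{prop:gain} and the Harris inequality,
\[
\prob\big(X(0,nle_1)\le-cn\sigma/2\big)\ge c^n.
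\]
We may therefore fix $\lambda$ so that $\Psi(nl)\ge n$ for all $n\ge1$. It follows that $\max_{r\le M\ell}\Psi(r)\ge2c_1M$ for some $c_1>0$.

Let $L$ maximize $\Psi(r)-c_1r/\ell$ on $[0,M\ell]$. Then $\Psi(L)\ge c_1M$, and Lemma~\ref{lem:moments}(1) forces $L\ge cM\ell$. By maximality, there is $c_2>0$ with
\begin{equation}\label{eq:Psi}
\Psi(r)\le\Psi(L)-c_2M\qquad\text{for }r\le3L/4.
\end{equation}
Part 1 follows from the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}(1). If $K$ is large, then Part 1, \eqref{eq:conf} and Lemma~\ref{lem:moments}(2) give $\prob^\lambda(\gamma\not\subset\calR)\le e^{-M}$.

Put $c_0=c_2/(4\lambda)$. By \eqref{eq:Sigma} and Part 1, we can choose a small $t$, independent of $M$, such that for large $M$,
\[
\prob^\lambda\big(\Sigma_t(CM/t)>\Delta\big)\le e^{-M},\qquad\calR\subset\calC_t(CM/t).
\]
Suppose that $\Sigma_t(CM/t)\le\Delta$ and that \eqref{eq:spread} fails. By Lemma~\ref{lem:chain}, one of at most $M^C$ pairs $p,q\in\calG_t$ with $|p-q|\le3L/4$ satisfies
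\[
X(p,q)\le X(0,Le_1)+2\Delta.
\]
(For $|a-b|\le10t\ell$ take $p=q$.) For a fixed pair, the $\prob^\lambda$-probability of this inequality is at most
\[
e^{-\Psi(L)}\,\Exp e^{-\lambda(X(p,q)-2\Delta)/\sigma}\le e^{-c_2M/2},
\]
by \eqref{eq:Psi}. A union bound completes the proof.
\end{proof}

The tilt favors $\gamma$ but gives no advantage to the remaining points. Write $\omega\setminus\gamma$ for $\omega$ with the vertices of $\gamma$ removed.

\begin{lemma}\label{lem:rest}
For every increasing event $E$, $\prob^\lambda(\omega\setminus\gamma\in E)\le\prob(E)$.
\end{lemma}

\begin{proof}
The density of $\prob^\lambda$ is a function $f(\gamma)$. For a polygonal line $\pi$ from $0$ to $Le_1$, let $A_\pi$ be the event that $\pi$ is the geodesic once its vertices are added to $\omega$. This event is decreasing. By the Mecke formula and the Harris inequality,
\begin{align*}
\prob^\lambda(\omega\setminus\gamma\in E)&=\sum_{m\ge0}\int f(\pi)\,\prob(A_\pi\cap E)\,d\pi\\
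&\le\prob(E)\sum_{m\ge0}\int f(\pi)\,\prob(A_\pi)\,d\pi=\prob(E),
\end{align*}
where $d\pi$ is Lebesgue measure on the $m$ vertices.
\end{proof}

\section{Resampling a slab of a long geodesic}\label{sec:resampling}

Fix a sign $\pm$. In this section the parameters are chosen in the following order, each depending on those before it:
\[
M\text{ large},\quad\e\text{ small},\quad\ell\text{ large},\quad\pm(\rho'-\rho)>0\text{ small},\quad n\text{ large}.
\]
An event is \emph{likely} if such a choice makes its probability as close to one as we please. The objects $L,\Delta,\calR$ and $\prob^\lambda$ are those of Proposition~\ref{prop:tilt}, and do not depend on the sign. We take $\rho'$ so close to $\rho$ that
\begin{equation}\label{eq:close}
|\len_{\rho'}(\pi)-\len_\rho(\pi)|\le1\quad\text{for all sparse chains of diameter at most }12L.
\end{equation}
The main result of the section is the following.

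\begin{proposition}\label{prop:key}
Under $\prob^\lambda$, it is likely that $\gamma$ has two vertices $a,b$ with
\[
|a-b|>\frac{2L}3\qquad\text{and}\qquad\big|N_\rho(\gamma[a,b])-\nu_\pm|a-b|\big|\le\e L.
\]
\end{proposition}

\subsection{A typical slab}

Let $\omega$ have law $\prob$. Put $R=3nL$, and let $\Gamma$ be the $\rho'$-geodesic from $0$ to $Re_1$. Let $j$ be independent of $\omega$ and uniform on $\{1,\dots,n-2\}$, and put
\[
U=\{z:\ 3jL<z_1<3(j+1)L\}.
\]
Let $x$ and $y$ be the first and last points of $\Gamma$ in $\overline U$. Call $U$ \emph{regular} if $\Gamma[x,y]$ is $(\e L,\{\nu_\pm\})$-regular, for the direction $e_1$ and the diameter $\rho'$. In that case $\Gamma[x,y]$ stays within distance $\e L$ of $U$ and has diameter at most $4L$. Moreover, $|x-y|\le(3+\e)L$.

\begin{lemma}\label{lem:slab}
The slab $U$ is regular with probability at least $1-\e$. Furthermore, it is likely that
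\begin{equation}\label{eq:nosaving}
\len_{\rho'}(\Gamma[x,y])\ge\mu|x-y|-\Delta/8.
\end{equation}
\end{lemma}

\begin{proof}
Let $\e'$ be small compared with $\e$, and let $\delta$ and $k$ be given by Proposition~\ref{prop:near} for $\e'$. All statements about $\Gamma$ below hold with probability tending to one as $n\to\infty$.

By Lemma~\ref{lem:steps}(2) and the continuity of $\mu$, for $\rho'$ close to $\rho$,
\begin{equation}\label{eq:YG}
Y(\Gamma)\le\min\{\delta,1/L\}\,R.
\end{equation}
Hence the total error of the $k$-skeleton of $\Gamma$, for $J=[\nu_-,\nu_+]$, is at most $\e'R$. Next apply Proposition~\ref{prop:near} with $\rho'$ in the role of $\rho$. By the last assertion of Proposition~\ref{prop:onesided},
\[
|N_{\rho'}(\Gamma)-\nu_\pm R|\le C\e'R.
\]
So the numbers $N_{\rho'}(\Gamma_i)-\nu_\pm k$, where $\Gamma_i$ are the portions of the skeleton, have a sum of absolute value at most $C\e'R$. Since $\nu_\pm$ is an endpoint of $J$, their deviations to one side total at most $\e'R$, and the deviations to the other side then total at most $C\e'R$. Thus the total error for $J=\{\nu_\pm\}$ is at most $C\e'R$. We use this $J$ from now on.

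Call an interval $S$ of indices \emph{heavy} if $|S|k\ge3L$ and its total error exceeds $\sqrt{\e'}|S|k$. Some subfamily of the heavy intervals has the same union and covers each index at most twice. For this subfamily, $\sum|S|k\le C\sqrt{\e'}R$. Let $i(j)$ be the index of the portion containing the point $x$ of the $j$th slab. A heavy interval $S$ contains $i(j)$ for at most $C|S|k/L$ values of $j$. Therefore, for all but $C\sqrt{\e'}n$ values of $j$, the index $i(j)$ lies in no heavy interval.

For such $j$, over any interval of at least $6L/k$ indices starting at $i(j)$, the skeleton advances by at least $5L$ in the direction $e_1$. Hence $\Gamma[x,y]$ lies in the $\lceil6L/k\rceil$ portions starting at $i(j)$. Their total error is at most $7\sqrt{\e'}L$, and \eqref{eq:obs} proves the first claim.

For the second claim, consider the regular slabs with $j$ of a given parity. Their portions $\Gamma[x,y]$ do not overlap. Cut $\Gamma$ at the endpoints of these portions, and at the points of its $L$-skeleton that lie outside them. By Lemma~\ref{lem:steps}(1), this gives at most $Cn$ portions, each of diameter at most $t\ell$ with $t=4M$. By Lemma~\ref{lem:sums} with $r=Cn$, and by \eqref{eq:YG}, the sum of $V_t+|Y|$ over all portions is at most $CnM^{3/4}\sigma$. Since $y_1-x_1=3L\ge ct\ell$, we have, using \eqref{eq:close},
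\[
\mu|x-y|-\len_{\rho'}(\Gamma[x,y])\le CV_t(\Gamma[x,y])+|Y(\Gamma[x,y])|+1.
\]
Thus \eqref{eq:nosaving} fails for at most $CM^{-1/4}n$ regular slabs.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Let $\tom$ be a second configuration, independent of $(\omega,j)$. Write $\mathbb P$ or $\mathbb P^\lambda$ for the joint law, according as $\tom$ has law $\prob$ or $\prob^\lambda$. In this proof $\gamma$ and $X$ always refer to $\tom$.

Let $\Theta$ be a rigid motion, chosen as a measurable function of $(x,y)$, that maps $[0,Le_1]$ onto the segment $[p,q]$ of length $L$ in the middle of $[x,y]$. For a configuration $\zeta$, put
\[
\omega[\zeta]=(\omega\setminus U)\cup(\Theta\zeta\cap U),\qquad\omega'=\omega[\tom].
\]
Under $\mathbb P$, the configuration $\omega'$ is obtained from $\omega$ by resampling $U$. Hence $(\omega,\omega',j)$ and $(\omega',\omega,j)$ have the same law.

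If $U$ is regular, then $[x,y]$ makes a small angle with $e_1$. Consequently, $U$ contains the double cones on $[x,y]$, $[x,p]$ and $[q,y]$, and the $(2L/3)$-neighborhood of $[p,q]$. Write $G(\cdot)=T_{\rho'}(0,Re_1;\cdot)$. We use \eqref{eq:close} below without further mention.

\paragraph{Step I: Ordinary resampling changes $G$ little.}
Suppose that $U$ is regular and \eqref{eq:nosaving} holds. The portions of $\Gamma$ before $x$ and after $y$ are chains of $\omega'$. Joining them inside the double cone gives
\[
G(\omega')\le G(\omega)+\Delta/8+\big(T^\circ(x,y;\omega')-\mu|x-y|\big)+C.
\]
By Lemma~\ref{lem:cone}, the positive part of the bracket has conditional mean at most $CM^{3/4}\sigma$ given $(\omega,j)$, which is much smaller than $\Delta$. Thus $G(\omega')<G(\omega)+\Delta/4$ is likely under $\mathbb P$. By exchangeability, so is
\begin{equation}\label{eq:stable}
G(\omega')>G(\omega)-\Delta/4.
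\end{equation}

\paragraph{Step II: Planting lowers $G$.}
If $\gamma\subset\calR$, we may instead join $x$ to $y$ through $\Theta\gamma$, using the double cones on $[x,p]$ and $[q,y]$. The costs of these two connections are decreasing functions of $\tom$, while the density of $\prob^\lambda$ is increasing. By the Harris inequality, the bound of Lemma~\ref{lem:cone} remains valid for them under $\prob^\lambda$. Therefore, under $\mathbb P^\lambda$ it is likely that
\begin{equation}\label{eq:drop}
G(\omega')\le G(\omega)+X(0,Le_1)+\Delta/4.
\end{equation}

\paragraph{Step III: The other points do not lower $G$.}
Given $(\omega,j)$ with $U$ regular, let $E$ be the set of configurations $\zeta$ such that either $G(\omega[\zeta])\le G(\omega)-\Delta/2$, or some $a,b\in\calR$ satisfy
\[
T_{\rho'}(0,\Theta a;\omega[\zeta])+\mu|a-b|+T_{\rho'}(\Theta b,Re_1;\omega[\zeta])\le G(\omega)-\Delta/2.
\]
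If $U$ is not regular, put $E=\emptyset$. The event $E$ is increasing.

Apply Lemma~\ref{lem:chain}(1) with $t=M$ and $A=CM$. Since $M^{3/4}\log M=o(M)$, it is likely under $\mathbb P$ that $X(a,b)\le\Delta/8$ for all $a,b\in\calR$. By \eqref{eq:conf}, it is also likely that the corresponding geodesics stay within distance $L/2$ of $[0,Le_1]$. On these events, $\tom\in E$ implies $G(\omega')\le G(\omega)-\Delta/4$, which contradicts \eqref{eq:stable}. So $\tom\notin E$ is likely under $\mathbb P$. Applying Lemma~\ref{lem:rest} conditionally on $(\omega,j)$, we conclude that
\begin{equation}\label{eq:notE}
\tom\setminus\gamma\notin E\qquad\text{is likely under }\mathbb P^\lambda.
\end{equation}

\paragraph{Step IV: Two more likely events.}
Let $\Gamma'$ be the $\rho'$-geodesic from $0$ to $Re_1$ in $\omega'$. Under $\mathbb P$, the slab $U$ is regular for $\Gamma'$ with probability at least $1-\e$. By Proposition~\ref{prop:tilt}(1), the $\mathbb P^\lambda$-probability of failure is at most $e^{CM}\sqrt\e$. Since $\e$ is chosen after $M$, this regularity is likely under $\mathbb P^\lambda$.

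Next we exclude ties. Almost surely, no two points of $\tom$ are at distance exactly $\rho$. Also almost surely, two chains with endpoints in $\tom$ and equal $\rho$-cost have equal $N_\rho$. Otherwise, a difference of two sums of distances between points of $\tom$ would be a non-zero integer multiple of $\rho$. Such a difference is homogeneous of degree one in the points, so it takes a given non-zero value only on a Lebesgue null set.

There are finitely many such chains in $B(0,6L)$. Hence, as $\rho'\to\rho$, the following has probability tending to one, under either measure:
\begin{equation}\label{eq:ties}
\begin{array}{c}
\text{if $\pi,\pi'\subset B(0,6L)$ join the same two points of $\tom$, $\pi$ has least $\rho$-cost,}\\
\text{and $\len_{\rho'}(\pi')\le\len_{\rho'}(\pi)$, then $N_{\rho'}(\pi')=N_\rho(\pi)$.}
\end{array}
\end{equation}

\paragraph{Step V: The new geodesic follows $\gamma$.}
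Work on the following event, which is likely under $\mathbb P^\lambda$: the slab $U$ is regular for $\Gamma$ and for $\Gamma'$, $\gamma\subset\calR$, and \eqref{eq:spread}, \eqref{eq:drop}, \eqref{eq:notE} and \eqref{eq:ties} hold.

Taking $a=b$ in \eqref{eq:spread} gives $X(0,Le_1)\le-\Delta$, so $G(\omega')\le G(\omega)-3\Delta/4$ by \eqref{eq:drop}. If $\Gamma'$ used no vertex of $\Theta\gamma$, it would be a chain of $\omega[\tom\setminus\gamma]$, contradicting \eqref{eq:notE}. Let $\Theta a$ and $\Theta b$ be the first and last vertices of $\Gamma'$ that are vertices of $\Theta\gamma$.

These two points are at distance at least $L/2$ from $\partial U$. By regularity, the portion of $\Gamma'$ between them stays in $U$ and has diameter at most $4L$. It is therefore of the form $\Theta\pi'$, where $\pi'$ is a sparse chain of $\tom$ in $B(0,6L)$.

Suppose that $|a-b|\le2L/3$. By \eqref{eq:spread},
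\[
\len_{\rho'}(\pi')\ge\mu|a-b|+X(a,b)-1\ge\mu|a-b|+X(0,Le_1)+\Delta-1.
\]
The two remaining portions of $\Gamma'$ are chains of $\omega[\tom\setminus\gamma]$. By \eqref{eq:drop}, their total cost is
\[
G(\omega')-\len_{\rho'}(\pi')\le G(\omega)-\mu|a-b|-3\Delta/4+1.
\]
This again contradicts \eqref{eq:notE}. Hence $|a-b|>2L/3$.

Finally, $\Theta\gamma[a,b]$ is a chain of $\omega'$, so the optimality of $\Gamma'$ gives $\len_{\rho'}(\pi')\le\len_{\rho'}(\gamma[a,b])$. By \eqref{eq:ties}, $N_\rho(\gamma[a,b])=N_{\rho'}(\pi')$. By the regularity of $U$ for $\Gamma'$, this number is within $\e L$ of $\nu_\pm|a-b|$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{One-sided derivatives}

By \eqref{eq:scaling}, Proposition~\ref{prop:onesided} gives all of Part 1 except the inequality $\eta'_-\le-\kappa_d\eta$. For this, work in the original model and add to $\omega$ an independent Poisson process of intensity $h$. Each point of a path chosen from $\omega$ remains uncovered by the new balls with probability $e^{-\kappa_dh}$. Thus
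\[
\Exp_{u+h}\dist(0,x)\le e^{-\kappa_dh}\,\Exp_u\dist(0,x).
\]
It follows that $\eta(u+h)\le e^{-\kappa_dh}\eta(u)$, which gives the inequality.

\subsection{Differentiability}

We show that \eqref{eq:H} implies $\nu_+=\nu_-$. By Propositions~\ref{prop:near} and \ref{prop:tilt}(1), it is likely under $\prob^\lambda$ that $\gamma$ is $(\e L,[\nu_-,\nu_+])$-regular, for the direction $e_1$ and the diameter $\rho$.

On this event, cut $\gamma$ at the two vertices given by Proposition~\ref{prop:key}. Let $r_1,r_2,r_3$ be the distances between the endpoints of the three portions. Then $r_2>2L/3$ and $L\le r_1+r_2+r_3\le L+3\e L$. For the sign $+$, it is therefore likely that
\[
N_\rho(\gamma)\ge\nu_+r_2+\nu_-(r_1+r_3)-3\e L\ge\Big(\frac23\nu_++\frac13\nu_-\Big)L-C\e L.
\]
In the same way, the sign $-$ shows that it is likely that
\[
N_\rho(\gamma)\le\Big(\frac13\nu_++\frac23\nu_-\Big)L+C\e L.
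\]
Both events concern the same random variable under the same measure $\prob^\lambda$. They therefore intersect, and $\nu_+-\nu_-\le C\e$. Since $\e$ can be taken arbitrarily small, $\nu_+=\nu_-$.

If $d=2$, then \eqref{eq:H} holds with $\alpha=1/7$ for every $\rho$, by Lemma~\ref{lem:lower}. This proves Part 2. In any dimension, if $\nu_+\ne\nu_-$, then \eqref{eq:H} fails for every $\alpha$. Since $\Exp|X(0,x)|\le s(|x|)$ and $|\dist-T|\le\rho$, Part 3 follows.

\subsection{Law of large numbers}

Suppose that $\nu_+=\nu_-=\nu$, and consider a path that attains $\dist(0,x)$. It does not return to a cluster after meeting another one. In each cluster that it meets, join the ball of entry to the ball of exit by a shortest sequence of successively intersecting balls. The centers of all these balls form a sparse chain from $0$ to $x$, of cost at most $\dist(0,x)$. Its number of long steps differs by at most one from the number of clusters met.

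Move the final point radially so that its norm is an integer. By \eqref{eq:LD}, Proposition~\ref{prop:near} and the Borel--Cantelli lemma, almost surely the number of clusters is $\nu|x|+o(|x|)$, uniformly over such paths. After the dilation by $2/\rho$, the number per unit distance is
\[
\frac\rho2\,\nu=-\frac\rho2\,\mu'(\rho)=-\frac d2\,u\,\eta'(u),
\]
by \eqref{eq:scaling}. This proves Part 4. \qed

\subsection{Proof of Corollary~\ref{cor:Q}}

At a point where $u\notin\calE$, formula \eqref{eq:Q} follows from the chain rule and Part 4, and its coefficient is non-zero by Part 1. For $d=2$ this covers every point, and $\eta'$ is continuous. For $d\ge3$, the function $\eta$ is locally Lipschitz, so $\eta\circ u$ has zero derivative at the critical points of $u$. The remaining points with $u\in\calE$ lie on countably many $C^1$ hypersurfaces, and form a null set. \qed

\end{document}
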